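\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\kk}{{\bf k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Simple connectedness, tilting and derived equivalence]{Simple connectedness is invariant under tilting, but not under derived equivalence}
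\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simple connectedness of finite-dimensional algebras is shown to be preserved by tilting, and not to be preserved by derived equivalence, even for incidence algebras. Using actions of tori on the coverings of an algebra, we also determine the groups $G$ for which all tilting complexes over $G$-graded algebras are gradable.
\end{abstract}

\section{Introduction}

Galois coverings \cite{BG} are a standard way of reducing questions about a finite-dimensional algebra to the case of a simply connected algebra, one which has no proper connected Galois covering. Tilting and derived equivalence are other standard reductions, and it is an old problem whether they preserve simple connectedness. Both questions are discussed in \cite{LM1,LM2}, and a positive answer has been expected, at least for tilting.

In this paper we answer both questions. Early positive results for tilting, in finite representation type and for tame tilted algebras, are in \cite{AS,AMP}. Le Meur proved invariance for tilting modules which lie in the component of the algebra in the Hasse diagram of tilting modules \cite{LM1}, and for derived equivalences between piecewise hereditary algebras \cite{LM2}. The difficulty is to lift a tilting module or complex to a covering, or equivalently to grade it. For coverings with a finitely generated free group, Paquette, Rock and Y{\i}ld{\i}r{\i}m proved that all modules without self-extensions can be lifted \cite{PRY}. These are the closest results that we know of.

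Theorem \ref{ThmInd} below extends an invariant used by Antipov and Zvonareva \cite{AZ}, who proved that Brauer graph algebras are closed under derived equivalence by means of the rank of the maximal torus of $Out^0(A)$. This rank is a derived invariant by \cite{HZS,Ro}, and it had been applied to gentle algebras in \cite{AAG}. It is also the largest $r$ such that $A$ has a connected Galois covering with group $\Z^r$, so the derived category remembers coverings with free abelian groups. Briggs and Rubio y Degrassi \cite{BR} obtained a version of this for tori in $HH^1(A)$ and additive characters of fundamental groups. We let tori act on the intermediate coverings of $A$ as well as on $A$ itself. This reaches a large class of non-abelian groups, and the class turns out to be optimal.

Let $\kk$ be an algebraically closed field of arbitrary characteristic. Call a group \textbf{locally $\kk$-indicable} if each of its non-trivial finitely generated subgroups has a non-zero homomorphism to the additive group of $\kk$ (compare \cite{HS}). In characteristic $0$ these are the locally indicable groups, for instance free groups and torsion-free nilpotent groups. In characteristic $p$ the class also contains all finite $p$-groups.

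\begin{thm}\label{ThmInd}
The following conditions on a group $G$ are equivalent.
\begin{enumerate}
\item $G$ is locally $\kk$-indicable.
\item Over any $G$-graded algebra, every module $M$ with $\Ext^1(M,M)=0$ is gradable.
\item Over any $G$-graded algebra, every tilting complex is gradable.
\end{enumerate}
For such a group, the existence of a connected Galois covering with group $G$ is a derived invariant.
\end{thm}

In Section \ref{SecSph} we show that additive characters are the only obstruction to removing a covering by a derived equivalence.

\begin{thm}\label{ThmSph}
Let $G$ be a non-trivial finitely generated group. There is an algebra which has a connected Galois covering with group $G$ and is derived equivalent to a simply connected algebra if and only if $\Hom(G,\kk)=0$. In this case both algebras can be chosen to be incidence algebras of finite posets.
\end{thm}

For tilting modules no condition on the group is needed. The reason is that a grading of a module, by any group, becomes the action of a torus after passing to a suitable finite covering of the quiver.

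\begin{thm}\label{ThmTau}
Let $G$ be any group and let $A$ be a $G$-graded algebra. Every $\tau$-rigid $A$-module is gradable.
\end{thm}

Together, Theorems \ref{ThmSph} and \ref{ThmTau} settle the problem.

\begin{cor}\label{CorMain}
Let $T$ be a basic tilting $A$-module and let $B=\End_A(T)$. Then $A$ and $B$ have connected Galois coverings with exactly the same groups. In particular, $A$ is simply connected if and only if $B$ is. On the other hand, over every algebraically closed field there are two derived equivalent triangular algebras of which exactly one is simply connected.
\end{cor}

Theorem \ref{ThmSph} also shows that the derived category of an incidence algebra does not determine the fundamental group of the poset, although it does determine the Betti numbers over $\kk$ \cite{La}.

\section{Preliminaries}\label{SecPre}

All algebras are basic, connected and finite-dimensional over $\kk$. Modules are finite-dimensional right modules unless stated otherwise, and $D^b(A)$ is their bounded derived category. Paths are composed from left to right. We write $J(A)$ for the radical, $D$ for the duality $\Hom_\kk(-,\kk)$, and $P_i$, $I_i$, $S_i$ for the indecomposable projective, indecomposable injective and simple module at a vertex $i$. Tilting modules have projective dimension at most one.

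\begin{defn}
Let $G$ be a group. A \textbf{$G$-grading} of $A$ is a decomposition $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subseteq A_{gh}$, such that $J(A)$ is homogeneous and $A_1$ contains a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents.
\end{defn}

Equivalently, $A=\kk Q/I$, where each arrow has a degree in $G$ and $I$ is a homogeneous admissible ideal.

Let $\gr A$ be the category of graded modules $M=\bigoplus M_g$, with $M_gA_h\subseteq M_{gh}$, and maps preserving degrees. The shift $M\sh g$ is obtained by moving $M_x$ to degree $gx$. This defines an action of $G$ on $\gr A$. The indecomposable projective and the simple objects of $\gr A$ are the $P_i\sh g$ and the $S_i\sh g$, and $G$ permutes each of these families freely. We write $\cK$ for the bounded homotopy category of projective objects of $\gr A$. Both $K_0(\cK)$ and $K_0(D^b(\gr A))$ are free $\Z G$-modules of rank $n$.

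Let $F$ be the functor which forgets the grading. A module or a complex is \textbf{gradable} if it is isomorphic to an object in the image of $F$. By taking graded projective resolutions and decomposing maps into homogeneous components, we get
\begin{equation}\label{EqHom}
\Hom_{D^b(A)}(FX,FY)=\bigoplus_{g\in G}\Hom_{D^b(\gr A)}(X\sh g,Y)
\end{equation}
for $X,Y\in D^b(\gr A)$. In particular, a graded module $M$ is projective in $\gr A$ whenever $FM$ is projective.

The full subcategory $\widetilde A$ of $\gr A$ with objects $P_i\sh g$ is a Galois covering of $A$ with group $G$, and all Galois coverings arise in this way \cite{Gr,CM}. We have $\Hom_{\gr A}(P_j\sh{gh},P_i\sh g)=e_iA_he_j$. The group $G$ permutes the connected components of $\widetilde A$ transitively, and the stabiliser of the component of $P_i$ consists of the degrees of the closed walks at $i$ in $Q$. We call this subgroup, which is defined up to conjugacy, the \textbf{monodromy group} of the grading. The grading is \textbf{connected} if $\widetilde A$ is connected, that is, if the monodromy group is $G$. A grading with monodromy group $H$ gives a connected $H$-grading, by shifting the $P_i$ so that the arrows of a spanning tree of $Q$ have degree $1$.

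\begin{defn}
An algebra is \textbf{simply connected} if it has no connected Galois covering with a non-trivial group. Equivalently, all its gradings have trivial monodromy.
\end{defn}

This is the definition used in \cite{LM1}. For triangular algebras it agrees with the definition of \cite{AS}, which requires $\pi_1(Q,I)$ to be trivial for every presentation; see \cite{MP,Sk}.

\begin{ex}\label{ExPoset}
Let $\cX$ be a finite connected poset with order complex $|\cX|$. The incidence algebra $\kk\cX$ has a basis of elements $p_{xy}$, $x\leq y$, with $p_{xy}p_{yz}=p_{xz}$ and all other products zero. It is triangular, and its modules are the functors from $\cX$ to vector spaces. The module $P_x$ is constant on $\{y\geq x\}$, the module $I_x$ is constant on $\{y\leq x\}$, and both vanish elsewhere.

After an inner automorphism, we may assume that the idempotents of a given grading are the $p_{xx}$. Then each $p_{xy}$ is homogeneous, because it spans $p_{xx}(\kk\cX)p_{yy}$. So $G$-gradings are the same as functors $\cX\to G$, and the monodromy group is the image of the induced homomorphism $\pi_1(|\cX|)\to G$. Every homomorphism $\pi_1(|\cX|)\to G$ is induced by such a functor. Hence $\kk\cX$ has a connected $G$-grading if and only if $G$ is a quotient of $\pi_1(|\cX|)$, and $\kk\cX$ is simply connected if and only if $|\cX|$ is.
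\end{ex}

Recall from \cite{Ri} that $B$ is derived equivalent to $A$ if and only if $B\simeq\End(T)$ for a basic tilting complex $T=T_1\oplus\dots\oplus T_n$. This is a bounded complex of projective $A$-modules which generates $K^b(\operatorname{proj}A)$ and satisfies $\Hom(T,T[j])=0$ for $j\neq0$. The classes of the indecomposable summands $T_i$ form a basis of $K_0(\operatorname{proj}A)$. A tilting complex is called gradable if each $T_i$ is isomorphic to $F\widetilde T_i$ for some $\widetilde T_i\in\cK$.

\section{Gradable tilting complexes}

The purpose of this section is to show that a gradable tilting complex transports the monodromy group. Statements of this kind appear in \cite{LM1,LM2}. We include a proof, since we allow $G$ to have torsion and make no assumption on the stabilisers of the $\widetilde T_i$.

\begin{lem}\label{LemNorm}
If $g\in G$ fixes a non-zero element $v\in(\Z G)^n$, then $g$ has finite order $m$ and $v=(1+g+\dots+g^{m-1})y$ for some $y\in(\Z G)^n$.
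\end{lem}

\begin{proof}
The group generated by $g$ permutes the standard $\Z$-basis freely. The coefficients of $v$ are constant on the orbits, and only finitely many of them are non-zero.
\end{proof}

\begin{prop}\label{PropTransfer}
Let $A$ be a $G$-graded algebra and let $T$ be a gradable basic tilting complex. Then $B=\End(T)$ has a $G$-grading whose monodromy group is conjugate to that of $A$.
\end{prop}

\begin{proof}
Put $\widetilde T=\bigoplus\widetilde T_i$. By \eqref{EqHom}, the spaces $B_g=\Hom(\widetilde T\sh g,\widetilde T)$ decompose $B$. They satisfy $B_gB_h\subseteq B_{gh}$, and the projections $e_i$ onto the $T_i$ lie in $B_1$.

Let us check that $J(B)$ is homogeneous. Suppose that the local algebra $e_iBe_i$ contains an invertible element of degree $g$. Then $\widetilde T_i\sh g\simeq\widetilde T_i$, so $g$ fixes $[\widetilde T_i]\in K_0(\cK)$. By Lemma \ref{LemNorm}, $g$ has finite order $m$ and $[T_i]$ is divisible by $m$ in $K_0(\operatorname{proj}A)$. As $[T_i]$ belongs to a basis, $g=1$. Thus $B_g\subseteq J(B)$ for $g\neq1$, and $J(B)$ is homogeneous. The covering $\widetilde B$ is identified, compatibly with the action of $G$, with the full subcategory of $\cK$ on the objects $\widetilde T_i\sh g$.

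These objects generate $\cK$ as a thick subcategory. Indeed, they are compact in the derived category of all graded modules, and \eqref{EqHom} remains true for $X=\widetilde T$ and any $Y$ in that category. If $\Hom(\widetilde T\sh g,Y[j])=0$ for all $g$ and $j$, then $\Hom(T,FY[j])=0$ for all $j$, so $Y=0$. A set of compact generators generates the compact objects as a thick subcategory \cite[Section 5.3]{Ke}.

By \eqref{EqHom} there are no morphisms $\widetilde T_i\sh g\to\widetilde T_l\sh h[j]$ with $j\neq0$. So the connected components $c$ of $\widetilde B$ generate mutually orthogonal thick subcategories $\cK_c$, and $\cK=\bigoplus_c\cK_c$. In the same way the components $c'$ of $\widetilde A$ give a decomposition $\cK=\bigoplus_{c'}\cK_{c'}$. A component of $\widetilde A$ is a connected family of indecomposable objects, so it lies in a single $\cK_c$. Thus each $\cK_{c'}$ is contained in some $\cK_c$, and by symmetry each $\cK_c$ is contained in some $\cK_{c'}$. Hence the two decompositions coincide. This gives a $G$-equivariant bijection between the components of $\widetilde A$ and those of $\widetilde B$, and corresponding components have the same stabiliser.
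\end{proof}

\section{Tori acting on intermediate coverings}\label{SecTori}

In this section we prove the implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem \ref{ThmInd}. Let $H$ be a subgroup of $G$. A homomorphism $H\to\Z$ defines an action of the torus $\kk^*$ on the intermediate covering $\widetilde A/H$. A module without self-extensions is not moved by this action, so it decomposes into weight spaces and lifts to a larger covering. We use the infinitesimal form of the action, which also makes sense for a homomorphism $H\to\kk$ in positive characteristic. Obtaining a $\Z$-grading from the eigenspaces of a connection goes back at least to \cite{KMV}, and torus actions on successive coverings of a quiver were used in \cite{We}.

\begin{prop}\label{PropRigid}
Let $G$ be locally $\kk$-indicable, let $A$ be $G$-graded and let $M$ be an $A$-module with $\Ext^1_A(M,M)=0$. Then $M$ is gradable.
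\end{prop}

\begin{proof}
We may assume that $M$ is indecomposable. For a right $G$-set $\Omega$, an \emph{$\Omega$-grading} of $M$ will mean a decomposition $M=\bigoplus_{\omega\in\Omega}M_\omega$ with $M_\omega A_g\subseteq M_{\omega g}$. Such a grading exists when $\Omega$ is a point. Choose $\Omega$ and an $\Omega$-grading with the largest possible number of non-zero components.

Let $\Gamma$ be the finite graph whose vertices are the $\omega$ with $M_\omega\neq0$, with an edge $\omega\to\omega g$ labelled by $g$ whenever $M_\omega A_g\neq0$. It is connected, since $M$ is indecomposable. The label of a walk is the product of the labels of its edges, where an edge traversed backwards contributes the inverse of its label. Fix a vertex $o$. The labels of the closed walks at $o$ form a finitely generated subgroup $H$ of $G$, which fixes $o$.

For each vertex $\omega$, let $t_\omega$ be the label of a walk from $o$ to $\omega$, with $t_o=1$. The cosets $Ht_\omega$ are pairwise distinct, because $ot_\omega=\omega$. For every edge $\omega\to\omega g$ we have $Ht_\omega g=Ht_{\omega g}$. Placing $M_\omega$ in degree $Ht_\omega$, we may therefore assume that $\Omega=H\backslash G$ and $o=H$. This changes neither $\Gamma$ nor the components of $M$. If $H=1$, then $M$ is gradable.

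Suppose that $H\neq1$ and choose a non-zero homomorphism $\lambda\colon H\to\kk$. Extend the $t_\omega$ to a set of representatives of all cosets, and put $c(\omega,g)=\lambda(t_\omega g\,t_{\omega g}^{-1})$. Then
\[
c(\omega,gg')=c(\omega,g)+c(\omega g,g'),\qquad c(o,h)=\lambda(h)\ \text{ for }h\in H.
\]
By the first identity, the formula $x*a=(1+\varepsilon c(\omega,g))\,xa$, for $x\in M_\omega$ and $a\in A_g$, defines a $\kk[\varepsilon]$-linear action of $A$ on $M\otimes\kk[\varepsilon]/(\varepsilon^2)$. This module is an extension of $M$ by $M$, so it has an $A$-linear section $x\mapsto x+\varepsilon\nabla(x)$. The linearity of the section means that
\begin{equation}\label{EqConn}
\nabla(xa)=\nabla(x)a+c(\omega,g)\,xa\qquad(x\in M_\omega,\ a\in A_g).
\end{equation}
Let $p_\omega$ be the projection onto $M_\omega$. We have $p_{\omega g}(ya)=p_\omega(y)a$ for all $y\in M$ and $a\in A_g$. Applying $p_{\omega g}$ to \eqref{EqConn}, we see that $\sum_\omega p_\omega\nabla p_\omega$ also satisfies \eqref{EqConn}. So we may assume that $\nabla$ preserves each $M_\omega$.

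Let $M_{\omega,\mu}$ be the generalised eigenspace of $\nabla$ in $M_\omega$ for the eigenvalue $\mu$. By \eqref{EqConn},
\[
M_{\omega,\mu}A_g\subseteq M_{\omega g,\,\mu+c(\omega,g)}.
\]
Thus we have a grading by the $G$-set $\Omega\times\kk$, with the action $(\omega,\mu)g=(\omega g,\mu+c(\omega,g))$. By maximality, $\nabla$ has only one eigenvalue $\mu_\omega$ on each non-zero $M_\omega$. Then $\mu_{\omega g}=\mu_\omega+c(\omega,g)$ for every edge of $\Gamma$. Adding these equations along a closed walk at $o$ with label $h$, we get $\lambda(h)=c(o,h)=0$. Every element of $H$ is such a label, so $\lambda=0$, a contradiction.
\end{proof}

\begin{lem}\label{LemComplex}
Condition (2) of Theorem \ref{ThmInd} implies condition (3).
\end{lem}

\begin{proof}
Let $T_i$ be a summand of a tilting complex over a $G$-graded algebra $A$, with terms in cohomological degrees $a,\dots,b$. Let $E$ be the path algebra of $a\to a+1\to\dots\to b$ modulo all paths of length two. Complexes with terms in these degrees are the modules over $A\otimes E$, which we grade by $(A\otimes E)_g=A_g\otimes E$. The terms of $T_i$ are projective, so any self-extension of $T_i$ splits in each degree. It is therefore given by a chain map $T_i\to T_i[1]$, and it splits because this map is null-homotopic. Hence $T_i$ is gradable as an $A\otimes E$-module. This makes it a complex in $\gr A$ with projective terms.
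\end{proof}

Propositions \ref{PropRigid} and \ref{PropTransfer} and Lemma \ref{LemComplex} give the following.

\begin{cor}\label{CorInv}
Let $G$ be locally $\kk$-indicable. If $A$ has a connected $G$-grading, then so does every algebra derived equivalent to $A$.
\end{cor}

\begin{ex}
For $G=\Z^r$, Corollary \ref{CorInv} is the invariance of the rank of the maximal torus used in \cite{AZ}. For a non-abelian example, let $A=\kk Q/I$ be monomial. It has a connected grading by the free group of rank $|Q_1|-|Q_0|+1$. So every algebra derived equivalent to $A$ has a connected Galois covering with this free group.
\end{ex}

\section{Incidence algebras of homology spheres}\label{SecSph}

In this section we construct derived equivalences which remove a covering, and we finish the proofs of Theorems \ref{ThmInd} and \ref{ThmSph}. By a \textbf{$\kk$-homology sphere} we mean a closed connected combinatorial manifold $X$ of dimension $d\geq2$ such that $H^*(X;\kk)\simeq H^*(S^d;\kk)$.

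\subsection{Fundamental groups}
The following construction is classical; compare \cite{Ker}.

\begin{lem}\label{LemTop}
Let $G$ be a finitely generated group with $\Hom(G,\kk)=0$. Then $G$ is a quotient of the fundamental group of a $4$-dimensional $\kk$-homology sphere.
\end{lem}

\begin{proof}
Write $G$ as the quotient of the free group on $x_1,\dots,x_m$ by a normal subgroup $R$. Since $\Hom(G,\kk)=0$, the vectors of exponent sums of the elements of $R$ span $\kk^m$. Choose $r_1,\dots,r_m\in R$ whose vectors form a basis. The complex of the presentation $\langle x_1,\dots,x_m\mid r_1,\dots,r_m\rangle$ is acyclic over $\kk$, and its fundamental group maps onto $G$. Replace it by a homotopy equivalent finite simplicial complex $Y$ of dimension at most $2$, and embed $Y$ in $\mathbb{R}^5$.

Let $N$ be a regular neighbourhood of $Y$ \cite[Chapter 3]{RS}, and put $X=\partial N$. The manifold $N$ is compact and orientable. It deformation retracts onto $Y$, and $N\setminus Y$ deformation retracts onto $X$. As $Y$ has codimension at least $3$, general position shows that $X$ is connected and $\pi_1(X)\simeq\pi_1(N)\simeq\pi_1(Y)$. Finally, $N$ is acyclic over $\kk$, so Lefschetz duality gives
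\[
\widetilde H^j(X;\kk)\simeq H^{j+1}(N,X;\kk)\simeq H_{4-j}(N;\kk).
\]
This is $\kk$ for $j=4$ and zero otherwise.
\end{proof}

\subsection{A spherical module}
Fix a $\kk$-homology sphere $X$ of dimension $d$. Let $\cX$ be the poset of its non-empty simplices, ordered by inclusion, and let $C=\kk\cX$. This algebra has finite global dimension, so the derived Nakayama functor $\nu$ is a Serre functor of $D^b(C)$. Let $K$ be the constant module with value $\kk$.

\begin{lem}\label{LemSph}
The module $K$ is $d$-spherical. That is, $\nu K\simeq K[d]$, and $\Ext^j_C(K,K)$ is $\kk$ for $j=0,d$ and zero otherwise.
\end{lem}

\begin{proof}
Orient the simplices. Let $P_\bullet$ be the complex which has $\bigoplus_{\dim\sigma=j}P_\sigma$ in homological degree $j$, with the differential given by the inclusions $P_\tau\to P_\sigma$, for $\sigma\subset\tau$, multiplied by the incidence numbers. Its value at $\rho\in\cX$ is the chain complex of the simplex $\rho$. So $P_\bullet$ is a projective resolution of $K$. The complex $\Hom_C(P_\bullet,K)$ is the simplicial cochain complex of $X$, whence $\Ext^*_C(K,K)\simeq H^*(X;\kk)$.

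The complex $\nu P_\bullet$ is obtained by replacing each $P_\sigma$ with $I_\sigma$. Its value at $\rho$ is the quotient of the chain complex of $X$ by the span of the simplices not containing $\rho$, and for $\rho\subset\rho'$ the structure map is the quotient map. This value computes the local homology of $X$ at an interior point of $\rho$. So its homology is $\kk$ in degree $d$, spanned by the image of a fundamental cycle of $X$ over $\kk$, and zero in the other degrees. These generators are compatible with the structure maps. Hence $\nu K\simeq K[d]$.
\end{proof}

By \cite[Proposition 2.10]{ST}, the spherical object $K$ gives an autoequivalence $\Psi$ of $D^b(C)$, the inverse twist. For each $M\in D^b(C)$ there is a triangle
\[
\Psi(M)\to M\to\bigoplus_jD\Hom(M,K[j])\otimes K[j]\to\Psi(M)[1],
\]
whose second map is the coevaluation. Fix a simplex $f$ of dimension $d$. The module $P_f$ is a simple submodule of $K$, and the quotient $L=K/P_f$ is constant on $\cX\setminus\{f\}$. For $M=P_f$ the second map of the triangle is the inclusion $P_f\to K$. Therefore
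\begin{equation}\label{EqTwist}
\Psi(P_f)\simeq L[-1].
\end{equation}

\subsection{Two posets}
We add an element $w$ to $\cX$ in two ways. In the poset $\cX'$ the only new relation is $w<f$. In the poset $\cX''$ the new relations are $\sigma<w$ for all $\sigma\in\cX\setminus\{f\}$. The proof of the next statement uses the method of Barot and Lenzing \cite{BL} for extending a derived equivalence by one vertex.

\begin{prop}\label{PropPosets}
The algebras $\kk\cX'$ and $\kk\cX''$ are derived equivalent. The complex $|\cX'|$ is homotopy equivalent to $X$, and $|\cX''|$ is homotopy equivalent to $S^d$.
\end{prop}

\begin{proof}
Put $A=\kk\cX'$. Extension by zero takes projective $C$-modules to projective $A$-modules, and it identifies $D^b(C)$ with a full subcategory of $D^b(A)$. For $Y\in D^b(C)$ and all $j$ we have $\Hom(Y,S_w[j])=0$ and $\Hom(P_w,Y[j])=0$. The exact sequence
\[
0\to P_f\to P_w\to S_w\to0
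\]
shows that $S_w$ has no self-extensions in non-zero degrees, and that
\[
\Hom(S_w,Y[j])\simeq\Hom(P_f,Y[j-1])
\]
naturally in $Y$.

For $\sigma\in\cX$ put $T_\sigma=\Psi^{-1}(I_\sigma)$, where $I_\sigma$ is the injective $C$-module, and put $T_w=S_w$. By \eqref{EqTwist},
\begin{equation}\label{EqGlue}
\Hom(T_w,T_\sigma[j])\simeq\Hom(\Psi(P_f),I_\sigma[j-1])\simeq\Hom(L,I_\sigma[j]),
\end{equation}
naturally in $I_\sigma$. This space is zero for $j\neq0$. We also have $\Hom(T_\tau,T_\sigma[j])\simeq\Hom(I_\tau,I_\sigma[j])$, which is zero for $j\neq0$. The $T_\sigma$ generate $D^b(C)$, and together with $T_w$ they generate $P_w$. Hence $T=T_w\oplus\bigoplus_\sigma T_\sigma$ is isomorphic to a tilting complex.

The space $\Hom(I_\tau,I_\sigma)$ is spanned by the canonical projection if $\sigma\leq\tau$, and is zero otherwise. The space $\Hom(L,I_\sigma)$ is spanned by the canonical projection if $\sigma\neq f$, and is zero if $\sigma=f$. Composites of these projections are again such projections. By the naturality of \eqref{EqGlue}, $\End(T)\simeq\kk\cX''$.

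The complex $|\cX|$ is the barycentric subdivision of $X$, and $|\cX'|$ is obtained from it by attaching an edge at one of its ends. The complex $|\cX''|$ is obtained by attaching a cone over the complement of the interior of $f$. Collapsing this cone gives $f/\partial f$, which is a $d$-sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSph}]
Suppose that $\Hom(G,\kk)=0$. Choose $X$ as in Lemma \ref{LemTop}. By Proposition \ref{PropPosets} and Example \ref{ExPoset}, the algebra $\kk\cX'$ has a connected $G$-grading and is derived equivalent to the simply connected algebra $\kk\cX''$.

Conversely, let $\lambda\colon G\to\kk$ be a non-zero homomorphism and let $A$ have a connected $G$-grading. Composing the degrees with $\lambda$ gives a connected grading by $\lambda(G)$. This group is non-trivial, and it is locally $\kk$-indicable, being a subgroup of $\kk$. By Corollary \ref{CorInv}, no algebra derived equivalent to $A$ is simply connected.
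\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInd}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and the last assertion were proved in Section \ref{SecTori}. Suppose that $(1)$ fails. Then $G$ has a non-trivial finitely generated subgroup $H$ with $\Hom(H,\kk)=0$. By Theorem \ref{ThmSph} there are an algebra $A$ with a connected $H$-grading and a basic tilting complex $T$ over $A$ such that $\End(T)$ is simply connected. Regard $A$ as a $G$-graded algebra. Its monodromy group is $H\neq1$, so $T$ is not gradable by Proposition \ref{PropTransfer}. Thus $(3)$ fails.
\end{proof}

\begin{ex}\label{ExPoincare}
Let $X$ be a triangulation of the Poincar\'e homology $3$-sphere. It is a $\kk$-homology sphere for every $\kk$, and its fundamental group has order $120$. So, over any algebraically closed field, $\kk\cX'$ has a connected Galois covering of degree $120$ and is derived equivalent to the simply connected algebra $\kk\cX''$.

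One can also take for $X$ a $3$-dimensional lens space with fundamental group $\Z/r$, where $r\geq 2$ is invertible in $\kk$. The resulting grading is an action of the group of $r$-th roots of unity on $\kk\cX'$. Hence the statement about tori behind \cite{AZ} does not extend to finite diagonalisable groups of outer automorphisms fixing the simple modules.
\end{ex}

\section{Tilting modules}

From now on $G$ is an arbitrary group and $A=\kk Q/I$ is a $G$-graded algebra with homogeneous arrows. We first show that the torsion pair of a two-term silting complex is compatible with the grading. We then grade the simple and the projective objects in the heart of the corresponding $t$-structure.

\subsection{A torus on a finite covering of the quiver}
Let $\theta\colon Q_0\to\Z$ be a function. For a representation $M$ of $Q$ put $\theta(M)=\sum_i\theta(i)\dim Me_i$. For subrepresentations $N,N'$ of $M$ we have
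\[
\theta(N+N')+\theta(N\cap N')=\theta(N)+\theta(N').
\]
So the subrepresentations on which $\theta$ takes its maximal value are closed under intersections. We denote the smallest of them by $t_\theta M$. It is stable under all automorphisms of $M$.

The definition of $t_\theta M$ does not involve the relations of $A$. This allows us to replace $G$ by a finite group, using M.~Hall's device of completing partial permutations \cite{Ha}.

\begin{lem}\label{LemHN}
If $M$ is a graded $A$-module, then $t_\theta M$ is a graded submodule.
\end{lem}

\begin{proof}
Let $\Sigma\subseteq G$ be the finite set of all $g$ with $M_g\neq0$, and let $W$ be the symmetric group of $\Sigma$, acting on the right. For an arrow $\alpha$, right multiplication by $\deg\alpha$ is a partially defined injection of $\Sigma$ into itself. Extend it to a permutation $s_\alpha\in W$. Then $M_g\alpha\subseteq M_{gs_\alpha}$ for all $g\in\Sigma$, because $M_g\alpha=0$ when $g\deg\alpha\notin\Sigma$.

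Let $\widehat Q$ be the finite quiver with vertices $(i,u)\in Q_0\times W$ and with an arrow $(i,u)\to(j,us_\alpha)$ for every arrow $\alpha\colon i\to j$ and every $u\in W$. Put $\theta(i,u)=\theta(i)$. A representation $N$ of $Q$ pulls back to a representation $\widehat N$ of $\widehat Q$, which has the space $Ne_i$ at each vertex $(i,u)$. Clearly $\theta(\widehat N)=|W|\,\theta(N)$.

Left translations of $W$ are automorphisms of $\widehat Q$. They act on the lattice of subrepresentations of $\widehat M$ and preserve $\theta$, so they fix $t_\theta\widehat M$. Hence the space of $t_\theta\widehat M$ at $(i,u)$ does not depend on $u$. This means that $t_\theta\widehat M=\widehat N$ for a subrepresentation $N\subseteq M$. Comparing $\widehat N$ with the pull-backs of the other subrepresentations of $M$, we see that $N=t_\theta M$.

Now let $z=(z_g)$ be an element of the torus $(\kk^*)^\Sigma$. At the vertex $(i,u)$, let $z$ act on the subspace $M_ge_i$ as the scalar $z_{gu^{-1}}$. The arrow $(i,u)\to(j,us_\alpha)$ maps $M_ge_i$ to $M_{gs_\alpha}e_j$, and $gs_\alpha(us_\alpha)^{-1}=gu^{-1}$. So $z$ is an automorphism of $\widehat M$, and it preserves $\widehat N$. At the vertex $(i,1)$ the weight spaces of the torus are the $M_ge_i$. Therefore $Ne_i$ is the sum of its intersections with these spaces.
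\end{proof}

\subsection{The graded heart}
Let $T=T_1\oplus\dots\oplus T_n$ be a basic two-term silting complex. Thus $T=(T^{-1}\to T^0)$ is a complex of projective modules which generates $K^b(\operatorname{proj}A)$ and satisfies $\Hom(T,T[1])=0$. We use the following facts from \cite{HKM,BZ}.
\begin{enumerate}
\item The classes $\cT=\{M\mid\Hom(T,M[1])=0\}$ and $\cF=\{M\mid\Hom(T,M)=0\}$ form a torsion pair in the category of $A$-modules.
\item The tilt \cite{HRS} of the standard $t$-structure at this pair has the aisle formed by the objects $Y$ with $\Hom(T,Y[j])=0$ for $j>0$. Its heart $\cH$ consists of the objects $Y$ with $H^0(Y)\in\cT$, $H^{-1}(Y)\in\cF$ and no other cohomology.
\item The functor $\Hom(T,-)$ is an equivalence from $\cH$ to the category of $\End(T)$-modules.
\end{enumerate}
The numerical description of the torsion submodule in the next proof is known; see \cite{BST,Yu}.

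\begin{lem}\label{LemTors}
If $M$ is a graded module, then its torsion submodule $tM$ with respect to $(\cT,\cF)$ is graded.
\end{lem}

\begin{proof}
Put
\[
\theta(N)=\dim\Hom(T,N)-\dim\Hom(T,N[1])=\dim\Hom(T^0,N)-\dim\Hom(T^{-1},N).
\]
This is a linear function of the dimension vector of $N$. It is positive on the non-zero modules in $\cT$ and non-positive on $\cF$. For a submodule $N\subseteq M$ we have $N/(N\cap tM)\in\cF$ and $tM/(N\cap tM)\in\cT$. Hence
\[
\theta(N)\leq\theta(N\cap tM)\leq\theta(tM),
\]
and the second inequality is strict unless $tM\subseteq N$. So $tM=t_\theta M$, and Lemma \ref{LemHN} applies.
\end{proof}

By Lemma \ref{LemTors}, the preimages of $\cT$ and $\cF$ under $F$ form a torsion pair in $\gr A$, which is stable under shifts. Tilting at it gives a bounded $t$-structure on $D^b(\gr A)$, whose heart we denote by $\widetilde\cH$. The functor $F$ restricts to an exact functor $\widetilde\cH\to\cH$ which sends non-zero objects to non-zero objects. In particular, all objects of $\widetilde\cH$ have finite length.

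\begin{lem}\label{LemSimple}
Every simple object of $\cH$ is isomorphic to $FY$ for some $Y\in\widetilde\cH$.
\end{lem}

\begin{proof}
The classes of the simple objects of $\widetilde\cH$ form a $\Z$-basis of
\[
K_0(\widetilde\cH)=K_0(D^b(\gr A))\simeq(\Z G)^n,
\]
and $G$ permutes this basis. Suppose that $Y$ is simple and $Y\sh g\simeq Y$. By Lemma \ref{LemNorm}, $[Y]=(1+g+\dots+g^{m-1})y$, where $m$ is the order of $g$. The basis element $[Y]$ has the same coefficient in each of the $g^jy$, so $m$ divides $1$. Thus $G$ acts freely on the isomorphism classes of simple objects.

Choose representatives $Y_\lambda$ of the orbits. By \eqref{EqHom} and Schur's lemma, $\Hom(FY_\lambda,FY_\mu)$ is $\kk$ if $\lambda=\mu$ and zero otherwise. Let $\cH'\subseteq\cH$ consist of the objects which have a finite filtration with factors among the $FY_\lambda$. By \cite[Section 1.2]{Rin}, $\cH'$ is closed under kernels, cokernels and extensions, and the $FY_\lambda$ are its simple objects.

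It follows that the objects of $D^b(A)$ whose cohomology objects with respect to $\cH$ all lie in $\cH'$ form a triangulated subcategory. This subcategory contains $F(\widetilde\cH)$, hence it contains $F(D^b(\gr A))$, and in particular the simple $A$-modules. So it is all of $D^b(A)$, and $\cH'=\cH$.
\end{proof}

\begin{lem}\label{LemProj}
Every indecomposable projective object of $\cH$ is isomorphic to $FZ$ for some $Z\in\widetilde\cH$.
\end{lem}

\begin{proof}
Let $S$ be a simple object of $\cH$. Consider the objects $Z\in\widetilde\cH$ such that $FZ$ has top $S$ in $\cH$. There is such an object by Lemma \ref{LemSimple}. Each such $FZ$ is a quotient of the projective cover of $S$, so we can choose $Z$ with $FZ$ of maximal length.

Suppose that $\Ext^1_\cH(FZ,S')\neq0$ for a simple object $S'$. By Lemma \ref{LemSimple} and \eqref{EqHom}, there is $Y\in\widetilde\cH$ with $FY\simeq S'$ and $\Hom(Z,Y[1])\neq0$. A non-zero element of this space gives an exact sequence $0\to Y\to Z'\to Z\to0$ in $\widetilde\cH$, and its image under $F$ does not split, again by \eqref{EqHom}. A non-split extension of $FZ$ by a simple subobject has the same top as $FZ$. This contradicts the choice of $Z$. Hence $FZ$ is projective, and it is the projective cover of $S$.
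\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTau}]
It is enough to consider an indecomposable $\tau$-rigid module $M$. By \cite[Theorems 2.10 and 3.2]{AIR}, $M\simeq H^0(T_i)$ for a summand $T_i$ of a basic two-term silting complex $T$. The object $T_i$ lies in the aisle of the $t$-structure of $T$. So truncation gives a triangle
\[
U\to T_i\to V\to U[1]
\]
with $V\in\cH$ and $\Hom(T,U[j])=0$ for $j\geq0$. Then $\Hom(T,V)\simeq\Hom(T,T_i)$, so $V$ is an indecomposable projective object of $\cH$. By Lemma \ref{LemProj}, $V\simeq FZ$ for some $Z\in\widetilde\cH$. The ordinary cohomology of $U$ is concentrated in negative degrees. Therefore $M\simeq H^0(V)\simeq FH^0(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
Suppose that $A$ has a connected $G$-grading. The tilting module $T$ is $\tau$-rigid, so its summands are gradable by Theorem \ref{ThmTau}. Their minimal graded projective resolutions form a gradable tilting complex. By Proposition \ref{PropTransfer}, $B$ has a connected $G$-grading.

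For the converse, recall that $T$ is a basic tilting $B^{op}$-module with endomorphism algebra $A^{op}$. An algebra and its opposite have connected gradings by the same groups, as one sees by inverting the degrees. So the first part of the proof applies with the roles of $A$ and $B$ exchanged.

The last assertion is Example \ref{ExPoincare}.
\end{proof}

\begin{rem}
By Corollary \ref{CorMain}, the derived equivalent incidence algebras of Example \ref{ExPoincare} cannot be joined by any sequence of tilting and cotilting modules.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014), 415--452.
\bibitem{AZ} M. Antipov, A. Zvonareva, Brauer graph algebras are closed under derived equivalence, Math. Z. 301 (2022), 1963--1981.
\bibitem{AMP} I. Assem, E. N. Marcos, J. A. de la Pe\~na, The simple connectedness of a tame tilted algebra, J. Algebra 237 (2001), 647--656.
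\bibitem{AS} I. Assem, A. Skowro\'nski, On some classes of simply connected algebras, Proc. London Math. Soc. 56 (1988), 417--450.
\bibitem{AAG} D. Avella-Alaminos, C. Geiss, Combinatorial derived invariants for gentle algebras, J. Pure Appl. Algebra 212 (2008), 228--243.
\bibitem{BL} M. Barot, H. Lenzing, One-point extensions and derived equivalence, J. Algebra 264 (2003), 1--5.
\bibitem{BG} K. Bongartz, P. Gabriel, Covering spaces in representation theory, Invent. Math. 65 (1982), 331--378.
\bibitem{BR} B. Briggs, L. Rubio y Degrassi, Maximal tori in $HH^1$ and the fundamental group, arXiv:2109.03704.
\bibitem{BST} T. Br\"ustle, D. Smith, H. Treffinger, Wall and chamber structure for finite-dimensional algebras, Adv. Math. 354 (2019), 106746.
\bibitem{BZ} A. B. Buan, Y. Zhou, A silting theorem, J. Pure Appl. Algebra 220 (2016), 2748--2770.
\bibitem{CM} C. Cibils, E. N. Marcos, Skew category, Galois covering and smash product of a $k$-category, Proc. Amer. Math. Soc. 134 (2006), 39--50.
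\bibitem{Gr} E. L. Green, Graphs with relations, coverings and group-graded algebras, Trans. Amer. Math. Soc. 279 (1983), 297--310.
\bibitem{Ha} M. Hall, Jr., Coset representations in free groups, Trans. Amer. Math. Soc. 67 (1949), 421--432.
\bibitem{HRS} D. Happel, I. Reiten, S. O. Smal\o, Tilting in abelian categories and quasitilted algebras, Mem. Amer. Math. Soc. 120 (1996), no. 575.
\bibitem{HKM} M. Hoshino, Y. Kato, J.-I. Miyachi, On $t$-structures and torsion theories induced by compact objects, J. Pure Appl. Algebra 167 (2002), 15--35.
\bibitem{HS} J. Howie, H. R. Schneebeli, Homological and topological properties of locally indicable groups, Manuscripta Math. 44 (1983), 71--93.
\bibitem{HZS} B. Huisgen-Zimmermann, M. Saor\'in, Geometry of chain complexes and outer automorphisms under derived equivalence, Trans. Amer. Math. Soc. 353 (2001), 4757--4777.
\bibitem{Ke} B. Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.
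\bibitem{KMV} B. Keller, D. Murfet, M. Van den Bergh, On two examples by Iyama and Yoshino, Compos. Math. 147 (2011), 591--612.
\bibitem{Ker} M. A. Kervaire, Smooth homology spheres and their fundamental groups, Trans. Amer. Math. Soc. 144 (1969), 67--72.
\bibitem{La} S. Ladkani, On derived equivalences of categories of sheaves over finite posets, J. Pure Appl. Algebra 212 (2008), 435--451.
\bibitem{LM1} P. Le Meur, On Galois coverings and tilting modules, J. Algebra 319 (2008), 4961--4999.
\bibitem{LM2} P. Le Meur, Topological invariants of piecewise hereditary algebras, Trans. Amer. Math. Soc. 363 (2011), 2143--2170.
\bibitem{MP} R. Mart\'inez-Villa, J. A. de la Pe\~na, The universal cover of a quiver with relations, J. Pure Appl. Algebra 30 (1983), 277--292.
\bibitem{PRY} C. Paquette, J. D. Rock, E. Y{\i}ld{\i}r{\i}m, Galois coverings, $\tau$-rigidity and mutations, preprint (2024).
\bibitem{Ri} J. Rickard, Morita theory for derived categories, J. London Math. Soc. 39 (1989), 436--456.
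\bibitem{Rin} C. M. Ringel, Representations of $K$-species and bimodules, J. Algebra 41 (1976), 269--302.
\bibitem{Ro} R. Rouquier, Automorphismes, graduations et cat\'egories triangul\'ees, J. Inst. Math. Jussieu 10 (2011), 713--751.
\bibitem{RS} C. P. Rourke, B. J. Sanderson, Introduction to piecewise-linear topology, Springer, 1972.
\bibitem{ST} P. Seidel, R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001), 37--108.
\bibitem{Sk} A. Skowro\'nski, Simply connected algebras and Hochschild cohomologies, CMS Conf. Proc. 14 (1993), 431--447.
\bibitem{We} T. Weist, Localization in quiver moduli spaces, Represent. Theory 17 (2013), 382--425.
\bibitem{Yu} T. Yurikusa, Wide subcategories are semistable, Doc. Math. 23 (2018), 35--47.
\end{thebibliography}
\end{document}
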